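\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem \ref{main}}
\newtheorem*{TheoremB}{Theorem \ref{sharp}}
\newtheorem*{TheoremC}{Theorem \ref{bdd}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Sparse forbidden lists and bounded density shifts]{On intrinsic ergodicity for sparse forbidden lists and bounded density shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

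\begin{abstract}
We prove that a subshift over any countably infinite amenable group has a unique measure of maximal entropy, which is Bernoulli, whenever its possibly infinite list of forbidden patterns satisfies one summability condition. On $q$ letters, the condition allows roughly $(q/3)^{n/2}$ forbidden patterns with $n$ sites and arbitrary shapes, and we show that the exponent $1/2$ is optimal. For connected shapes it allows $(q/C)^n$ patterns.

We also prove that every bounded density shift has a unique measure of maximal entropy, which has the K-property. No assumption on the parameters is needed.

Both proofs exchange letters between two random points, where earlier arguments concatenate words.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A subshift is specified by an alphabet $\A$ with $q$ letters and a list $\F$ of forbidden patterns. It is called intrinsically ergodic if it has exactly one measure of maximal entropy (or MME). One expects a small list, even an infinite one, to leave enough freedom to force this property. Pavlov \cite{P22} confirmed the expectation for subshifts over $\Z$: if there are $b_n$ forbidden words of length $n$ and
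\begin{equation}\label{pav}
\sum_{n=1}^\infty n^2 b_n (3/q)^{n/3} < \frac1{36},
\end{equation}
then there is a unique MME, and it has the K-property. He asked whether the exponent $n/3$ is optimal, and he applied his method to those bounded density shifts whose defining bound is close to the trivial one. Related counting bounds were later proved by Bui and Rosenfeld \cite{BR}, and Climenhaga \cite{Cl} proved uniqueness for many power-free shifts.

These uniqueness proofs work by concatenating words, which limits them in two ways. First, they are tied to dimension one. Over $\Z^2$, a shift of finite type (or SFT) can have several MMEs even if any two patterns can be glued across a bounded gap \cite{BS}. For infinite lists over general groups, smallness is known to give nonemptiness and entropy bounds \cite{ABT,Ro}, but we know of no uniqueness theorem. Second, they give no information when joining two words requires a long gap, as it often does in a bounded density shift. In this work we address both limitations.

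Let $G$ be a countably infinite amenable group, and let $\F$ be closed under translation. For a finite set $S\subset G$, let $p_S$ be the proportion of the patterns of shape $S$ which belong to $\F$. Let $\F_n$ be the set of patterns in $\F$ whose shape has $n$ sites and contains the identity $1_G$. Define
\[
\kappa(\F):=\sum_{S\ni 1_G}|S|\sqrt{3^{|S|}p_S}.
\]

\begin{TheoremA}
If $\kappa(\F)<1$, then the subshift induced by $\F$ is nonempty and has a unique MME, which is Bernoulli. In particular, this holds if
\[
\sum_{n=1}^\infty n|\F_n|(3/q)^{n/2}<1.
\]
\end{TheoremA}

The shapes here are arbitrary, and $G$ need not be finitely generated. In this generality the exponent $n/2$ cannot be improved.

\begin{TheoremB}
For every $q\geq3$, there is a $\Z^2$ SFT on $q$ letters with more than one MME, induced by a list of two-site patterns with $|\F_2|\leq1250q$.
\end{TheoremB}

Indeed, if $n/2$ is replaced by $\theta n$ with $\theta>1/2$, then the series for these examples is $O(q^{1-2\theta})$, which tends to $0$.

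When there are few shapes, the square root in $\kappa(\F)$ permits much larger lists. For forbidden words over $\Z$ we have $\kappa(\F)=\sum n^2\sqrt{b_n}\,(3/q)^{n/2}$. So Theorem~\ref{main} contains the result quoted above, upgrades its conclusion to the Bernoulli property, and raises the admissible growth rate of $b_n$ from $(q/3)^{1/3}$ to $q/3$. In Section~\ref{apps} we obtain a similar rate for connected patterns in any Cayley graph of $G$. For large cubes in $\Z^d$, every growth rate below that of the full shift is allowed, even on two letters. We also improve the threshold in Pavlov's theorem on $\Z^d$ SFTs of nearly full entropy \cite{P14} from order $d^{-17}$ to order $d^{-2}$.

Our other main result has no smallness hypothesis. The bounded density shift $X_{k,f}$ of Stanley \cite{St} consists of the sequences on $\{0,\ldots,k\}$ in which any $n$ consecutive letters have sum at most $f(n)$.

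\begin{TheoremC}
Every bounded density shift has a unique MME, and this measure has the K-property.
\end{TheoremC}

In \cite{P22} this is proved when $k>9e$, $f(n)=nk$ for $n<11$, and $f(n)>nk(1-\frac1{9e})$ for all $n$. Garc\'ia-Ramos, Pavlov and Reyes \cite{GPR} proved uniqueness under the hypothesis that MMEs have mean letter strictly below $\lim f(n)/n$, and they left the general case open. Bounded density shifts are hereditary, but this alone does not imply intrinsic ergodicity \cite{KLW}.

\begin{remark}
Several ingredients have antecedents. Lemma~\ref{lll} is a form of the local lemma estimate of \cite{HSS}, proved by the counting method of \cite{Ro}; compare \cite{Mi}. Exchanging two independent samples along clusters goes back to van den Berg \cite{vdB}. Couplings of this general kind, with a square-root loss along paths, are familiar from work on sampling solutions of bounded-degree constraint systems \cite{Mo,WY}. Here the patterns have unbounded size, and each site may lie in infinitely many of them. The examples in Theorem~\ref{sharp} are lattice Widom--Rowlinson models, treated as in \cite{Ru,CCK}.

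For Theorem~\ref{bdd}, taking maxima and minima of height functions is suggested by Sheffield's work on random surfaces \cite{Sh}. Using monotone couplings to conserve entropy under these operations is an idea from transport proofs of discrete Pr\'ekopa--Leindler inequalities \cite{GRST}. Lemma~\ref{lower} is a qualitative relative of the extender set inequality of \cite{GP}, and Lemma~\ref{switch} gains entropy from a switching time, as does the uniqueness proof in \cite{P22}. The main new step is Lemma~\ref{fold}.
\end{remark}

Section~\ref{defs} collects definitions and known results, and Section~\ref{exchange} constructs the coupling behind Theorem~\ref{main}. Theorems~\ref{main} and \ref{sharp} are proved in Section~\ref{unique}, and applications follow in Section~\ref{apps}. Section~\ref{density}, which is independent of Sections~\ref{exchange}--\ref{apps}, proves Theorem~\ref{bdd}.

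\section{Definitions and preliminaries}\label{defs}

The group $G$ acts on $\A^G$ by $(gx)_v=x_{g^{-1}v}$. For $G=\Z$ we write $(\sigma x)_t=x_{t+1}$. We fix a F\o lner sequence $(\Lambda_n)$, so that $|\Lambda_ng\,\triangle\,\Lambda_n|=o(|\Lambda_n|)$ for each $g$. Logarithms are natural. We write $H$ for Shannon entropy, and $H(p)$ for the entropy of $(p,1-p)$.

\begin{definition}
A \textbf{pattern} of \textbf{shape} $S$ is an element $w\in\A^S$, where $S\subset G$ is finite and nonempty. Its cylinder is $[w]=\{x:x|_S=w\}$, and $w$ \textbf{occurs at} $g$ in $x$ if $g^{-1}x\in[w]$. The \textbf{subshift induced by} a translation-invariant list $\F$ is the set $X$ of points lying in no $[w]$ with $w\in\F$.
\end{definition}

\begin{definition}
The \textbf{entropy} of an invariant measure $\mu$ is $h(\mu)=\lim H_\mu(\Lambda_n)/|\Lambda_n|$, where $H_\mu(\Lambda)$ is the entropy of the marginal on $\Lambda$. The \textbf{topological entropy} $h(X)$ is the exponential growth rate of the number of patterns of shape $\Lambda_n$ seen in $X$. It is the maximum of $h(\mu)$ over invariant measures on $X$, and an \textbf{MME} is a measure attaining this maximum.
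\end{definition}

For finite $\Lambda$, let $L_\Lambda$ be the set of patterns of shape $\Lambda$ containing no member of $\F$. Let $\mu_\Lambda$ be the uniform measure on $\A^G$ conditioned on $x|_\Lambda\in L_\Lambda$. The following is standard.

\begin{lemma}\label{local}
If $X\neq\varnothing$, then $|\Lambda_n|^{-1}\log|L_{\Lambda_n}|\to h(X)$, and every limit point of $m_n:=|\Lambda_n|^{-1}\sum_{g\in\Lambda_n}g^{-1}\mu_{\Lambda_n}$ is an MME.
\end{lemma}

\begin{proof}
Pass to any subsequence along which $m_n\to m$. Then $m$ is invariant and supported on $X$. Given a finite nonempty $T$, all but $o(|\Lambda_n|)$ sites of $\Lambda_n$ lie in exactly $|T|$ of the sets $gT$ with $g\in\Lambda_n$. Shearer's inequality and concavity of entropy give
\[
\log|L_{\Lambda_n}|\leq|\Lambda_n|\,H_{m_n}(T)/|T|+o(|\Lambda_n|).
\]
Letting $n\to\infty$ and then taking $T$ along the F\o lner sequence, we get
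\[
\limsup|\Lambda_n|^{-1}\log|L_{\Lambda_n}|\leq h(m)\leq h(X).
\]
The lower limit is at least $h(X)$, since patterns seen in $X$ contain no member of $\F$.
\end{proof}

\begin{definition}
An invariant measure is \textbf{Bernoulli} if the action is measurably isomorphic to the shift on an i.i.d.\ process indexed by $G$. The distance $\bar d(\mu,\nu)$ is the least probability of disagreement at $1_G$ over all invariant couplings of $\mu$ and $\nu$.
\end{definition}

Let $W_\Lambda(\mu,\nu)$ be the least expected number of disagreements in $\Lambda$ over all couplings. It is convex in $\mu$. Averaging couplings over $\Lambda_n$ shows that $\bar d(\mu,\nu)\leq\liminf W_{\Lambda_n}(\mu,\nu)/|\Lambda_n|$. We use the following results of Ornstein and Weiss. Part (a) is hyperfiniteness, applied to a Bernoulli action.

\begin{theorem}[\cite{OW80,OW87}]\label{ow}
\textup{(a)} There are random partitions $\Pi_j$ of $G$ into finite cells, each an equivariant measurable function of an i.i.d.\ process, such that every finite set lies in a single cell of $\Pi_j$ with probability tending to $1$.

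\textup{(b)} An invariant measure on $\A^G$ which is a $\bar d$-limit of factors of i.i.d.\ processes is Bernoulli.
\end{theorem}

Finally, for an invariant measure on $\A^\Z$, the past tail and future tail $\sigma$-algebras both agree, modulo null sets, with the Pinsker $\sigma$-algebra \cite{RS}. The measure has the \textbf{K-property} when this $\sigma$-algebra is trivial.

\section{A general exchange coupling}\label{exchange}

We work with general product measures, since we will later need to add auxiliary random variables.

\begin{definition}
A \textbf{system} consists of a countable set $V$ of sites, a product $\PP$ of finite probability spaces indexed by $V$, and a countable family $\C$ of events. Each $c\in\C$ comes with a finite nonempty \textbf{support} $S_c\subset V$, and depends only on the coordinates in $S_c$. Put $r_c=(3^{|S_c|}\PP(c))^{1/2}$. The system is \textbf{$\kappa$-sparse} if
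\[
\sum_{c\,:\,v\in S_c}|S_c|\,r_c\leq\kappa\quad\text{for all }v\in V.
\]
\end{definition}

Throughout this section the system is $\kappa$-sparse with $\kappa<1$. For finite $\D\subset\C$, let $\PP_\D$ be $\PP$ conditioned on no event of $\D$ occurring.

\begin{lemma}\label{lll}
The measure $\PP_\D$ is well defined, and $\PP_\D(E)\leq(3/2)^{|U|}\PP(E)$ for every event $E$ depending only on a finite set $U$ of sites.
\end{lemma}

\begin{proof}
Let $V_0$ be the union of the supports of the events in $\D$. For $T\subset V_0$, let $Z(T)$ be the probability that no $c\in\D$ with $S_c\subset T$ occurs. We claim that $Z(T)\geq\frac23Z(T\setminus\{v\})$ for $v\in T$. By independence and induction on $|T|$,
\begin{align*}
Z(T\setminus\{v\})-Z(T)&\leq\sum_{c\in\D\,:\,v\in S_c\subset T}\PP(c)\,Z(T\setminus S_c)\\
&\leq Z(T\setminus\{v\})\sum_{c\,:\,v\in S_c}\PP(c)(3/2)^{|S_c|-1}.
\end{align*}
Each term of the last sum equals $\frac23\,2^{-|S_c|}r_c^2\leq r_c/3$, which proves the claim. Hence $Z(V_0)>0$, and $\PP_\D(E)\leq\PP(E)Z(V_0\setminus U)/Z(V_0)\leq(3/2)^{|U|}\PP(E)$.
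\end{proof}

A \textbf{chain} is a sequence $(c_1,\ldots,c_m)$ in $\C$, $m\geq1$, whose consecutive supports intersect. It \textbf{starts at} $v$ if $v\in S_{c_1}$. For $\E\subset\C$, define
\[
\rho_v(\E):=\sum r_{c_1}\cdots r_{c_m},
\]
where the sum is over all chains starting at $v$ with $c_m\in\E$. By induction, the sum of $r_{c_1}\cdots r_{c_m}|S_{c_m}|$ over all chains of length $m$ starting at $v$ is at most $\kappa^m$. Therefore
\begin{equation}\label{rho}
\rho_v(\E)\leq\frac1{1-\kappa}\,\sup_{u\in V}\sum_{c\in\E\,:\,u\in S_c}r_c.
\end{equation}
In particular, $\rho_v$ is a finite measure on $\C$.

\begin{theorem}\label{coupling}
For every $\E\subset\C$, the weak limit $\PP_\E$ of $\PP_\D$, as finite sets $\D$ increase to $\E$, exists and does not depend on the exhaustion. For any $\E,\E'\subset\C$, there is a coupling of $\PP_\E$ and $\PP_{\E'}$ in which, for every $v$, the two samples differ at $v$ with probability at most $\rho_v(\E\triangle\E')$.
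\end{theorem}

\begin{proof}
Suppose first that $\E$ and $\E'$ are finite. Let $\xi$ and $\eta$ be independent with laws $\PP_\E$ and $\PP_{\E'}$. A \emph{hybrid} is a configuration agreeing at each site with $\xi$ or with $\eta$. Call $c\in\E\cup\E'$ \emph{active} if some hybrid lies in $c$. Let $K$ be the set of sites at which there starts a chain of active events ending in $\E\triangle\E'$. Obtain $(\xi^*,\eta^*)$ from $(\xi,\eta)$ by exchanging the two configurations outside $K$.

We check that $\xi^*$ avoids every $c\in\E$. This is clear if $c$ is inactive, since $\xi^*$ is a hybrid. If $c$ is active, then $S_c$ is contained in $K$ or disjoint from $K$. In the first case $\xi^*=\xi$ on $S_c$. In the second case $c\in\E\cap\E'$ and $\xi^*=\eta$ on $S_c$. So $\xi^*$ avoids $\E$, and similarly $\eta^*$ avoids $\E'$.

The exchange does not alter the set of hybrids, so it does not alter $K$. It is thus an involution of the set of pairs avoiding $\E$ and $\E'$ respectively. It preserves $\PP\times\PP$ on this set, because for each of the finitely many values of $K$ it is a fixed exchange of coordinates. Hence $\eta^*$ has law $\PP_{\E'}$, and $(\xi,\eta^*)$ is a coupling which agrees outside $K$.

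It remains to bound the probability that $v\in K$. Consider events $c$ with pairwise disjoint supports, whose union is $U$. If all are active, then one hybrid lies in all of them. There are $2^{|U|}$ ways to choose the set $J\subset U$ on which this hybrid copies $\xi$. For each $J$, Lemma~\ref{lll} and independence show that the law of $(\xi|_J,\eta|_{U\setminus J})$ is at most $(3/2)^{|U|}$ times the marginal of $\PP$ on $U$. So the events are all active with probability at most $3^{|U|}\prod\PP(c)=\prod r_c^2$.

If $v\in K$, take a shortest chain $(c_1,\ldots,c_m)$ witnessing this. Its nonconsecutive supports are disjoint. A given chain with this property is active with probability at most
\[
\min\Big(\prod_{j\text{ odd}}r_{c_j}^2,\ \prod_{j\text{ even}}r_{c_j}^2\Big)\leq r_{c_1}\cdots r_{c_m}.
\]
Summing over chains proves the theorem for finite families.

Since each $\rho_v$ is a finite measure, the finite case shows that the marginals of $\PP_\D$ on any finite set form a Cauchy net as $\D$ increases to $\E$. This gives $\PP_\E$. For the coupling, take finite sets $\C_n$ increasing to $\C$ and a weak limit point of the couplings for $\E\cap\C_n$ and $\E'\cap\C_n$.
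\end{proof}

\section{Proving uniqueness and the Bernoulli property for sparse $\F$}\label{unique}

\begin{theorem}\label{main}
If $\kappa(\F)<1$, then the subshift $X$ induced by $\F$ is nonempty and has a unique MME, which is Bernoulli. In particular, this holds if $\sum_n n|\F_n|(3/q)^{n/2}<1$.
\end{theorem}

\begin{proof}
The last sentence follows from $\sqrt{p_S}\leq|\F\cap\A^S|\,q^{-|S|/2}$.

Take $V=G$ and $\PP$ uniform on $\A^G$, and let $\C$ consist of the events $\{x|_S\in\F\}$ with support $S$. This system is $\kappa(\F)$-sparse. Let $\C_\Lambda$ be the set of events with support in $\Lambda$, so that $\PP_{\C_\Lambda}=\mu_\Lambda$. The measure $\mu:=\PP_\C$ is supported on $X$, so $X\neq\varnothing$. It is invariant because it does not depend on the exhaustion.

\smallskip
\emph{Uniqueness.} Let $\nu$ be any MME, and fix a pattern $w$ of shape $T$. We will show that $\nu([w])\geq\mu([w])$. Summing over $w\in\A^T$ then forces equality, and so $\nu=\mu$.

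Write $\Lambda=\Lambda_n$. Let $g_1,\ldots,g_\ell$ be the elements $g\in\Lambda$ with $gT\subset\Lambda$, and let $N(x)$ be the number of them at which $w$ occurs. By Theorem~\ref{coupling}, the $\mu_\Lambda$-probability that $w$ occurs at $g$ is within $\sum_{v\in T}\rho_v(\C\setminus\C_{g^{-1}\Lambda})$ of $\mu([w])$. This error is small once $g^{-1}\Lambda$ contains a large enough fixed finite set, which is the case for all but $o(|\Lambda|)$ of the $g\in\Lambda$. Hence
\begin{equation}\label{mean}
\EE_{\mu_\Lambda}N=|\Lambda|\big(\mu([w])+o(1)\big).
\end{equation}

Now enlarge the system. For each $g\in G$, add a new site carrying a coin which shows heads with probability $s$. Add also the event $d_g$ that this coin shows heads and $w$ occurs at $g$. The new events have supports of size $|T|+1$ and satisfy $r_{d_g}\leq(3^{|T|+1}s)^{1/2}$, and each site lies in at most $|T|$ of their supports. For small $s$, the enlarged system is therefore $\kappa'$-sparse for a fixed $\kappa'<1$. By (\ref{rho}) and Theorem~\ref{coupling}, adding any set of new events to $\C_\Lambda$ changes the probability that $w$ occurs at a given position by at most $\delta(s)$. Here $\delta(s)$ is independent of $\Lambda$ and tends to $0$ with $s$.

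Put $\D_j=\C_\Lambda\cup\{d_{g_1},\ldots,d_{g_{j-1}}\}$. Under $\PP_{\D_j}$, the coin at $g_j$ is independent of everything else. Computing in two ways the $\PP_{\C_\Lambda}$-probability that no $d_{g_j}$ occurs, we find
\[
\EE_{\mu_\Lambda}(1-s)^N=\prod_{j=1}^\ell\big(1-s\,\PP_{\D_j}(w\text{ occurs at }g_j)\big)
\leq\exp\big(-s\,\EE_{\mu_\Lambda}N+s\,\delta(s)|\Lambda|\big).
\]

The marginal of $\nu$ on $\Lambda$ is supported on $L_\Lambda$. Its relative entropy with respect to the uniform measure there is $\log|L_\Lambda|-H_\nu(\Lambda)$, which is $o(|\Lambda|)$ by Lemma~\ref{local}. Jensen's inequality thus gives
\[
\log(1-s)\,\EE_\nu N\leq\log\EE_{\mu_\Lambda}(1-s)^N+o(|\Lambda|).
\]
Divide by $|\Lambda|$, let $n\to\infty$, and use (\ref{mean}) to get
\[
\log(1-s)\,\nu([w])\leq-s\big(\mu([w])-\delta(s)\big).
\]
Dividing by $-s$ and letting $s\to0$ gives $\nu([w])\geq\mu([w])$.

\smallskip
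\emph{The Bernoulli property.} For a partition $\Pi$ of $G$ into finite cells, let $\C_\Pi$ be the set of events whose support lies in one cell. Then $\PP_{\C_\Pi}$ is the product, over cells $Q$, of the uniform measures on $L_Q$. With $\Pi_j$ as in Theorem~\ref{ow}(a), put $\mu_j=\EE\,\PP_{\C_{\Pi_j}}$.

The measure $\mu_j$ is a factor of an i.i.d.\ process. To see this, give each site two further independent uniform labels. In each cell $Q$, take the site $g$ with the smallest first label, use its second label to choose a uniform element of $L_{g^{-1}Q}$, and translate this pattern back to $Q$.

By Theorem~\ref{coupling}, convexity and invariance,
\[
W_\Lambda(\mu_j,\mu)\leq\sum_{g\in\Lambda}\EE\,\rho_g(\C\setminus\C_{\Pi_j})=|\Lambda|\;\EE\,\rho_{1_G}(\C\setminus\C_{\Pi_j}).
\]
The last expectation tends to $0$, since $\rho_{1_G}$ is a finite measure and each event belongs to $\C_{\Pi_j}$ with probability tending to $1$. So $\bar d(\mu_j,\mu)\to0$, and Theorem~\ref{ow}(b) completes the proof.
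\end{proof}

We next show that the exponent is optimal.

\begin{theorem}\label{sharp}
For every $q\geq3$, there is a $\Z^2$ SFT on $q$ letters with more than one MME, induced by a list of two-site patterns with $|\F_2|\leq1250q$.
\end{theorem}

\begin{proof}
Use the letters $+$ and $-$ together with $q-2$ neutral letters. Let $b=\lceil5\sqrt q\rceil$, and call two sites \emph{adjacent} if their $\ell^\infty$-distance is at most $2b$. Forbid $+$ and $-$ at adjacent sites. Then $|\F_2|\leq2(4b+1)^2\leq1250q$. Let $s_v\in\{1,-1,0\}$ be the sign of the letter at $v$.

Under $\mu_\Lambda$, the set $\omega=\{v\in\Lambda:s_v\neq0\}$ has probability proportional to $(q-2)^{-|\omega|}2^{c(\omega)}$, where $c(\omega)$ is its number of connected components. Given $\omega$, the components receive independent uniform signs. So for $u,v\in\Lambda$, $\EE s_u=0$, and $\EE s_us_v$ is the probability that $u$ and $v$ lie in the same component of $\omega$.

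The sites adjacent to a given site are covered by four sets of mutually adjacent sites. Adding one site to $\omega$ therefore lowers $c(\omega)$ by at most $3$. It follows that each site belongs to $\omega$ with conditional probability at least $1/(8q)$, whatever happens at the other sites. Hence $\omega$ stochastically dominates the restriction to $\Lambda$ of an i.i.d.\ set $\omega_0\subset\Z^2$ of density $1/(8q)$.

Tile $\Z^2$ by $b\times b$ boxes. Each box meets $\omega_0$ with probability at least $1-e^{-25/8}>0.95$, which is supercritical for site percolation on $\Z^2$. So the boxes meeting $\omega_0$ have a unique infinite cluster, containing a given box with some probability $\theta>0$. Sites in the same or neighboring boxes are adjacent. By Harris' inequality, any two sites lie in the same component of $\omega_0$ with probability at least $(\theta/8q)^2$.

The event that two sites are connected in $\omega_0$ is an increasing union of events depending on finite windows. So every MME $m$ provided by Lemma~\ref{local} satisfies $\int s_0\,dm=0$ and $\int s_0s_v\,dm\geq(\theta/8q)^2$ for all $v$. By the mean ergodic theorem $m$ is not ergodic, and so it is a convex combination of two distinct MMEs.
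\end{proof}

\section{Applications}\label{apps}

\subsection{Connected patterns}

Here $G$ is finitely generated, and we fix a Cayley graph of degree $\Delta$ on which $G$ acts by left translation.

\begin{corollary}
If all forbidden patterns have connected shapes and $|\F_n|\leq(q/74\Delta)^n$ for all $n$, then $X$ has a unique MME, which is Bernoulli.
\end{corollary}

\begin{proof}
At most $(e\Delta)^n$ connected sets of size $n$ contain $1_G$. By the Cauchy--Schwarz inequality and $27e<74$,
\[
\kappa(\F)\leq\sum_n n\sqrt{(3e\Delta/q)^n|\F_n|}\leq\sum_n n3^{-n}<1.\qedhere
\]
\end{proof}

The linear dependence of the base on $q$ is optimal, since forbidding all $q^n$ patterns of one shape leaves nothing.

A coloring of the Cayley graph is \textbf{square-free} if no simple path with an even number of vertices reads a word of the form $uu$. These colorings form a subshift, used in \cite{ABT} to construct strongly aperiodic subshifts.

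\begin{corollary}
If $q\geq144\Delta^4$, then the subshift of square-free colorings has a unique MME, which is Bernoulli.
\end{corollary}

\begin{proof}
Up to reversal, at most $n\Delta^{2n-1}$ simple paths with $2n$ vertices pass through $1_G$, and each reads a square with probability $q^{-n}$. Since the square root is subadditive and $\Delta\geq2$,
\[
\kappa(\F)\leq\frac2\Delta\sum_n n^2\big(3\Delta^2/\sqrt q\big)^n\leq\sum_n n^24^{-n}<1.\qedhere
\]
\end{proof}

\subsection{Cubes in $\Z^d$}

\begin{corollary}
For all $d\geq1$, $q\geq2$ and $\theta<1$, there is $N$ with the following property. If every forbidden pattern is a cube of side at least $N$, and up to translation there are at most $q^{\theta n^d}$ of side $n$, then $X$ has a unique MME.
\end{corollary}

\begin{proof}
Choose $b$ with $3^{(3/b)^d}<q^{1-\theta}$. View $X$ as a subshift over $(b\Z)^d$ whose letters are blocks of side $b$. A cube of side $n\geq b$ meets at most $(3n/b)^d$ blocks, and at most $(2n)^d$ such cubes meet a given block. Each carries a forbidden pattern with probability at most $q^{-(1-\theta)n^d}$. For $N\geq b$, the new list therefore has
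\[
\kappa\leq\sum_{n\geq N}(2n)^d(3n/b)^d\big(3^{(3/b)^d}q^{-(1-\theta)}\big)^{n^d/2},
\]
which is less than $1$ for large $N$. Every MME for $\Z^d$ is an MME for $(b\Z)^d$, so Theorem~\ref{main} gives the result.
\end{proof}

\subsection{Shifts of finite type with nearly full entropy}

The next statement was proved in \cite{P14} with a constant of order $d^{-17}$ in place of $1/(288d^2)$.

\begin{corollary}
A nearest neighbor $\Z^d$ SFT on $q$ letters with $h(X)>\log q-1/(288d^2)$ has a unique MME, which is Bernoulli.
\end{corollary}

\begin{proof}
Let $S$ be a pair of neighboring sites. Tiling $\Z^d$ by translates of $S$ gives $h(X)\leq\log q+\frac12\log(1-p_S)$, and so $p_S<1/(144d^2)$. There are $2d$ such pairs containing the origin, so $\kappa(\F)<2d\cdot2\cdot3/(12d)=1$.
\end{proof}

\section{Bounded density shifts}\label{density}

For a sequence $x$ and a finite interval $I\subset\Z$, write $\Sigma_I(x)=\sum_{t\in I}x_t$.

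\begin{definition}
For $k\in\N$ and nondecreasing $f:\N\to[0,\infty)$, the \textbf{bounded density shift} $X_{k,f}$ is the set of $x\in\{0,\ldots,k\}^\Z$ with $\Sigma_I(x)\leq f(|I|)$ for all intervals $I$.
\end{definition}

We will reduce to binary sequences, at the price of a one-site potential. Fix any $F:\N\to[0,\infty)$ and $\beta\in\mathbb R$, and let
\[
Y=\{y\in\{0,1\}^\Z:\Sigma_I(y)\leq F(|I|)\text{ for all intervals }I\}.
\]
For an invariant measure $\mu$ on $Y$, put $P(\mu)=h(\mu)+\beta\mu([1])$. Let $P^*$ be the maximum of $P$, and call the measures attaining it \textbf{equilibrium states}.

\begin{theorem}\label{binary}
There is exactly one equilibrium state on $Y$.
\end{theorem}

The only property of $Y$ which we use is the following: for $x,x'\in Y$ and $z\in\{0,1\}^\Z$,
\begin{equation}\label{closed}
\Sigma_I(z)\leq\max\big(\Sigma_I(x),\Sigma_I(x')\big)\text{ for all intervals }I\quad\Longrightarrow\quad z\in Y.
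\end{equation}
We will couple two equilibrium states so that their partial sums stay within a bounded distance of each other. If the two states were different, switching between them at random times would then increase $P$.

Write $y_{<t}=(y_s)_{s<t}$. For a past $p$ and a word $w$, let $\nu(w\mid p)$ be the conditional probability under $\nu$ that $y_0y_1\ldots$ begins with $w$, given $y_{<0}=p$. Let $L:[1]\to Y$ be the map changing $y_0$ from $1$ to $0$.

\begin{lemma}\label{lower}
If $\nu$ is an equilibrium state, then $L^{-1}$ takes $\nu$-null sets to $\nu$-null sets. Consequently, for $\nu$-a.e.\ past $p$ and every word $w$,
\begin{equation}\label{positive}
\nu(1w\mid p)>0\quad\Longrightarrow\quad\nu(0w\mid p)>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first assertion fails. Then there is $\delta>0$ such that, for every $\eta\in(0,1)$, some clopen set $U$ has $\nu(U)<\eta$ and $\nu(L^{-1}U)>\delta$. Let $y$ have law $\nu$. Form a set $R$ by selecting each position where $y$ has a $1$ independently with probability $\epsilon$, and let $z=y-1_R\in Y$. The process $(y,R)$ has entropy $h(\nu)+\nu([1])H(\epsilon)$ and is determined by $(z,R)$. Hence
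\[
h(z)\geq h(\nu)+\nu([1])\,\epsilon\log(1/\epsilon)-H\big(1_R(0)\bigm|1_U(z)\big).
\]

Let $a=\Pr(0\in R,\ z\in U)$ and $a'=\Pr(0\in R,\ z\notin U)$, so that $a+a'=\epsilon\nu([1])$. Since $U$ depends on finitely many coordinates, for small $\epsilon$ we have $a\geq\delta\epsilon$ and $\Pr(z\in U)<\eta$. Using $H(t)\leq t\log(e/t)$ and $t\log(1/t)\leq1/e$, the conditional entropy above is at most
\[
a\log\frac{e\eta}a+a'\log\frac e{a'}\leq\nu([1])\,\epsilon\log(1/\epsilon)-\delta\epsilon\log(1/\eta)+2\epsilon.
\]
So the law of $z$ has $P\geq P^*+\epsilon(\delta\log(1/\eta)-2-|\beta|)$, a contradiction for small $\eta$.

For (\ref{positive}), apply the first assertion to the null set of points $y$ such that $y_0y_1\ldots$ begins with $0w$ and $\nu(0w\mid y_{<0})=0$.
\end{proof}

\begin{definition}
A stationary pair of processes $(x,x')$ is \textbf{causal} if, given $(x_{<0},x'_{<0})$, the conditional law of $x_0$ depends only on $x_{<0}$ and that of $x'_0$ depends only on $x'_{<0}$.
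\end{definition}

\begin{lemma}\label{fold}
Any two equilibrium states $\mu$ and $\nu$ are the laws of a causal stationary pair $(x,x')$ such that, almost surely, $|\Sigma_I(x)-\Sigma_I(x')|\leq2$ for all intervals $I$.
\end{lemma}

\begin{proof}
\emph{Step 1: the coupling.} Consider the compact space of sequences $(x_t,x'_t,D_t)_{t\in\Z}$ with $x,x'\in Y$, $D_t\in\Z/4\Z$ and $D_{t+1}=D_t+x_t-x'_t$. Let $\G_t$ be generated by the coordinates before time $t$; it determines $D_t$. Put $a_t=\mu(1\mid x_{<t})$ and $b_t=\nu(1\mid x'_{<t})$. We want a stationary measure under which $x$ and $x'$ have laws $\mu$ and $\nu$, and the following rule holds. Given $\G_t$, the letters $x_t$ and $x'_t$ equal $1$ with probabilities $a_t$ and $b_t$, and:
\begin{itemize}
\item if $D_t$ is odd, they are independent;
\item if $D_t$ is even, they are monotonically coupled, so that both equal $1$ with probability $\min(a_t,b_t)$.
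\end{itemize}

To construct it, take independent pasts $x_{<0}$ and $x'_{<0}$ from $\mu$ and $\nu$, set $D_0=0$, and follow the rule for $t\geq0$. Then $x$ and $x'$ have laws $\mu$ and $\nu$. Let $\lambda$ be a weak limit point of the Ces\`aro averages of the forward shifts of this measure.

The rule at time $0$ is a family of identities
\[
\int\psi\,1_{\{(x_0,x'_0)=(i,j)\}}=\int\psi\,K_{ij}(D_0,a_0,b_0),
\]
where $\psi$ is continuous and $\G_0$-measurable, and $K_{ij}$ is Lipschitz in $(a_0,b_0)$. All of the measures involved have marginals $\mu$ and $\nu$, and $a_0$ and $b_0$ can be approximated by continuous functions in $L^1(\mu)$ and $L^1(\nu)$. So the identities pass to the limit. Thus $\lambda$ is stationary and obeys the rule, and $(x,x')$ is causal.

\smallskip
\emph{Step 2: two new equilibrium states.} Define $z^+$ and $z^-$ by the following table.
\[
\begin{array}{c|cccc}
D_t&0&1&2&3\\ \hline
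z^+_t&\max(x_t,x'_t)&x_t&\min(x_t,x'_t)&x'_t\\
z^-_t&\min(x_t,x'_t)&x'_t&\max(x_t,x'_t)&x_t
\end{array}
\]
Let $\phi(D)$ be the distance from $D$ to $4\Z$. Then
\[
z^+_t+z^-_t=x_t+x'_t,\qquad z^+_t-z^-_t=\phi(D_{t+1})-\phi(D_t).
\]
Since $\phi$ is $1$-Lipschitz, $\Sigma_I(z^\pm)$ lies between $\Sigma_I(x)$ and $\Sigma_I(x')$ for every interval $I$. By (\ref{closed}), $z^\pm\in Y$.

Let $\pi^\pm_t=\lambda(z^\pm_t=1\mid\G_t)$. By the rule, $\pi^+_t$ and $\pi^-_t$ are $a_t$ and $b_t$ in some order. The past of $z^\pm$ is $\G_0$-measurable, so
\begin{equation}\label{jensen}
h(z^\pm)=H(z_0^\pm\mid z^\pm_{<0})\geq H(z^\pm_0\mid\G_0)=\EE H(\pi_0^\pm).
\end{equation}
Adding these two inequalities shows that the values of $P$ at the laws of $z^+$ and $z^-$ have sum at least $P(\mu)+P(\nu)=2P^*$. So equality holds in (\ref{jensen}) for both signs. By strict concavity of $H$, there are measurable functions $\Gamma^\pm$ such that
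\begin{equation}\label{blind}
\pi^\pm_t=\Gamma^\pm(z^\pm_{<t})\quad\text{for all $t$, almost surely.}
\end{equation}

\smallskip
\emph{Step 3: the sums stay close.} Call $t$ a \emph{disagreement} if $x_t\neq x'_t$, and call $x_t-x'_t$ its sign. We claim that, almost surely, if $t$ is a disagreement with $D_t$ odd, then the next disagreement (if any) has the opposite sign.

By stationarity take $t=0$, and condition on $\G_0$, with $D_0$ odd. For almost every conditioning, (\ref{positive}) holds for both pasts, and (\ref{blind}) holds along every finite continuation of positive conditional probability. We treat the disagreement $(x_0,x'_0)=(0,1)$. The other case is the same with the roles of $x$ and $x'$ exchanged.

Let $z$ be whichever of $z^\pm$ copies $x$ at the value $D_0$, and let $\pi$ be the corresponding $\pi^\pm$. The table shows that $z$ takes the maximum at the value $D_0-1$. Suppose that, with positive conditional probability, $(x,x')$ reads $(0w,1w)$ on $[0,m)$. Along this continuation $z$ reads $0w$ and $D_m=D_0-1$, so
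\[
\pi_m=\max(a,b),\qquad\text{where }a=\mu(1\mid x_{<0}0w),\quad b=\nu(1\mid x'_{<0}1w).
\]

Now consider the continuation $(0w,0w)$. Along it $D$ stays equal to the odd value $D_0$, so its conditional probability is $\mu(0w\mid x_{<0})\,\nu(0w\mid x'_{<0})$. The first factor is positive by assumption, and the second by (\ref{positive}). Along this continuation $z$ again reads $0w$. But now it still copies $x$ at time $m$, so $\pi_m=a$.

The two continuations give the same $z_{<m}$, so (\ref{blind}) yields $\max(a,b)=a$. After $(0w,1w)$ the coupling is monotone and $b\leq a$. Hence $(x_m,x'_m)=(0,1)$ has conditional probability zero. Since $w$ was arbitrary, the claim follows.

The parity of $D$ changes exactly at disagreements. So the disagreements in any interval cancel in consecutive pairs, apart from possibly the first and the last. This proves the lemma.
\end{proof}

\begin{lemma}\label{switch}
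If two ergodic equilibrium states $\mu$ and $\nu$ have a coupling as in Lemma~\ref{fold}, then $\mu=\nu$.
\end{lemma}

\begin{proof}
The bound on the sums gives $\mu([1])=\nu([1])$, and so $h(\mu)=h(\nu)$. Suppose that $\mu\neq\nu$. Then $\mu([1])>0$, and there are a word $u$ and a number $c$ with $\mu([u])>c>\nu([u])$.

Fix a large $N$. Let $(\tau_j)_{j\in\Z}$ be independent, uniform on $\{0,\ldots,N-1\}$, and independent of $(x,x')$. Cut $\Z$ into the \emph{segments} $[jN,jN+\tau_j)$ and $[jN+\tau_j,(j+1)N)$. Let $y$ copy $x$ on segments of the first kind and $x'$ on those of the second. Obtain $z$ from $y$ by changing the first two $1$s of each segment to $0$s (or all of them, if there are fewer than two).

We check that $z\in Y$. The segments cut an interval $I$ into pieces $I_0,\ldots,I_m$, from left to right. For $l\geq1$, the piece $I_l$ begins its segment, so
\[
\Sigma_{I_l}(z)=\max\big(0,\Sigma_{I_l}(y)-2\big)\leq\min\big(\Sigma_{I_l}(x),\Sigma_{I_l}(x')\big).
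\]
On $I_0$ we have $z\leq x$ or $z\leq x'$. So (\ref{closed}) applies.

The law of $z$ is $\sigma^N$-invariant. Let $\zeta$ be the average of its first $N$ shifts. Then $N\zeta([1])$ is within $4$ of $N\mu([1])$. Write $B=[0,N)$ and $\tau=\tau_0$, and let $\G_t$ now be generated by $(x_{<t},x'_{<t})$. The past $z_{<0}$ is determined by $\G_0$ and the independent variables $\tau_j$ with $j<0$. Therefore
\begin{equation}\label{gain}
Nh(\zeta)=H(z_B\mid z_{<0})\geq H(z_B\mid\G_0)\geq H(\tau,y_B\mid\G_0)-H(\tau,y_B\mid z_B).
\end{equation}
By the chain rule and causality,
\[
H(\tau,y_B\mid\G_0)\geq\log N+\sum_{t\in B}H(y_t\mid\tau,\G_t)=\log N+Nh(\mu).
\]

It remains to show that the last term of (\ref{gain}) is $o(\log N)$. We use the elementary fact that a tight sequence of integer-valued random variables, the $N$th taking $O(N)$ values, has entropy $o(\log N)$.

Let $A(t)$ be the number of occurrences of $u$ in $z_B$ starting before $t$, minus $ct$. Let $\hat\tau$ be the first maximizer of $A$ on $B$; it is a function of $z_B$. Up to an error bounded in terms of $|u|$ alone, $A(t)-A(\tau)$ equals
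\[
-\sum_{t\leq s<\tau}\big(1_{[u]}(\sigma^sx)-c\big)\quad\text{for }t<\tau,\qquad
\sum_{\tau\leq s<t}\big(1_{[u]}(\sigma^sx')-c\big)\quad\text{for }t>\tau.
\]
As processes indexed by $|t-\tau|$, these sums have laws not depending on $N$. By the ergodic theorem, both tend to $-\infty$ almost surely. So $\hat\tau-\tau$ is tight as $N\to\infty$.

The distances of the at most four deleted $1$s from the beginnings of their segments are also tight, since $\mu$ and $\nu$ are ergodic and give positive measure to $[1]$. (Record $-1$ for a deletion which does not take place.) These distances, together with $\hat\tau-\tau$ and $z_B$, determine $(\tau,y_B)$. Hence $H(\tau,y_B\mid z_B)=o(\log N)$, and
\[
NP(\zeta)\geq NP^*+\log N-o(\log N)-4|\beta|.
\]
This is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Equilibrium states exist by upper semicontinuity of entropy, and almost all ergodic components of an equilibrium state are equilibrium states. By Lemmas~\ref{fold} and \ref{switch}, any two ergodic equilibrium states coincide.
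\end{proof}

We now return to arbitrary alphabets.

\begin{theorem}\label{bdd}
Every bounded density shift has a unique MME, and this measure has the K-property.
\end{theorem}

\begin{proof}
Let $X=X_{k,f}$. Replacing $f(n)$ by $\min(f(n),kn)$, we may assume that $f(1)\leq k$. Let $Y$ be the set of binary sequences in which every subword with $r$ zeros has at most $f(r+1)$ ones. A word of length $n$ with $j$ ones meets this requirement when $j\leq f(n-j+1)$. Since $f$ is nondecreasing, this is equivalent to $j\leq F(n)$ for a suitable $F$. So $Y$ has the form considered above.

The points of $Y$ are exactly the shifts of the concatenations
\[
\cdots1^{x_{-1}}0\;1^{x_0}0\;1^{x_1}0\cdots\qquad(x\in X).
\]
Indeed, a subword with $r$ zeros lies within $r+1$ consecutive blocks, and $r+1$ consecutive blocks without their final letter form such a subword. Letting $1^{x_0}0$ be the block which ends at position $1$, we identify $(X,\sigma)$ with the first return map to $\{y\in Y:y_1=0\}$.

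Return times are bounded, so conditioning on this set gives a bijection $\hat\mu\mapsto\mu$ between invariant measures on $Y$ and on $X$. By Abramov's formula, $h(\hat\mu)=\hat\mu([0])h(\mu)$. With $\beta=h(X)$ this gives
\[
P(\hat\mu)=h(X)-\hat\mu([0])\big(h(X)-h(\mu)\big).
\]
Since $\hat\mu([0])>0$, the MMEs of $X$ correspond exactly to the equilibrium states on $Y$. By Theorem~\ref{binary}, $X$ has a unique MME $\mu$, which is necessarily ergodic.

For the K-property, we may assume that $\mu$ is not the point mass at the zero sequence. Under our identification, $L$ acts on $\{x_0\geq1\}$ by $x\mapsto\tilde x$, where
\[
\tilde x_n=x_n\ \ (n\geq1),\qquad\tilde x_0=0,\qquad\tilde x_{-1}=x_0-1,\qquad\tilde x_n=x_{n+1}\ \ (n\leq-2).
\]
Let $\chi$ be bounded and Pinsker measurable. It has a version $\chi^+$ measurable for the future tail and a version $\chi^-$ measurable for the past tail. Then $\chi^+(\tilde x)=\chi^+(x)$ and $\chi^-(\tilde x)=\chi^-(\sigma x)$. By Lemma~\ref{lower}, $\chi^+(\tilde x)=\chi^-(\tilde x)$ for almost every $x$ with $x_0\geq1$. So $\chi=\chi\circ\sigma$ almost everywhere on $\{x_0\geq1\}$.

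Applying this to $\chi\circ\sigma^{-n}$ gives the same identity almost everywhere on $\{x_n\geq1\}$, for every $n$. These sets cover almost all of $X$, so $\chi$ is invariant and hence constant. The Pinsker $\sigma$-algebra is therefore trivial.
\end{proof}

\begin{remark}
We do not know whether the measure in Theorem~\ref{bdd} is always Bernoulli. The proof also does not cover the signed bounded density shifts of \cite{P22}, for which (\ref{closed}) fails. In Theorem~\ref{main} the exponent is optimal, but we make no such claim for the constant $3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABT} N. Aubrun, S. Barbieri and S. Thomass\'e, \emph{Realization of aperiodic subshifts and uniform densities in groups}, Groups Geom. Dyn. 13 (2019).

\bibitem{vdB} J. van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. 152 (1993).

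\bibitem{BR} V. Bui and M. Rosenfeld, \emph{An explicit condition for boundedly supermultiplicative subshifts}, arXiv:2410.19654.

\bibitem{BS} R. Burton and J. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems 14 (1994).

\bibitem{CCK} J. T. Chayes, L. Chayes and R. Koteck\'y, \emph{The analysis of the Widom--Rowlinson model by stochastic geometric methods}, Comm. Math. Phys. 172 (1995).

\bibitem{Cl} V. Climenhaga, \emph{Maximizing entropy for power-free languages}, arXiv:2507.18779.

\bibitem{GP} F. Garc\'ia-Ramos and R. Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, J. Lond. Math. Soc. 100 (2019).

\bibitem{GPR} F. Garc\'ia-Ramos, R. Pavlov and C. Reyes, \emph{Measures of maximal entropy of bounded density shifts}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, \emph{Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).

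\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM 58 (2011).

\bibitem{KLW} J. Ku\l aga-Przymus, M. Lema\'nczyk and B. Weiss, \emph{On invariant measures for $\mathcal B$-free systems}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem{Mi} J. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Mo} A. Moitra, \emph{Approximate counting, the Lov\'asz local lemma, and inference in graphical models}, J. ACM 66 (2019).

\bibitem{OW80} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980).

\bibitem{OW87} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987).

\bibitem{P14} R. Pavlov, \emph{Shifts of finite type with nearly full entropy}, Proc. Lond. Math. Soc. 108 (2014); arXiv:1301.0854.

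\bibitem{P22} R. Pavlov, \emph{On subshifts with slow forbidden word growth}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1912.06315.

\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR 141 (1961).

\bibitem{Ro} M. Rosenfeld, \emph{Finding lower bounds on the growth and entropy of subshifts over countable groups}, arXiv:2204.00394.

\bibitem{Ru} D. Ruelle, \emph{Existence of a phase transition in a continuous classical system}, Phys. Rev. Lett. 27 (1971).

\bibitem{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).

\bibitem{St} B. Stanley, \emph{Bounded density shifts}, Ergodic Theory Dynam. Systems 33 (2013).

\bibitem{WY} C. Wang and Y. Yin, \emph{A sampling Lov\'asz local lemma for large domain sizes}, Proc. 65th IEEE Symposium on Foundations of Computer Science (2024).

\end{thebibliography}

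\end{document}
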